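\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{case}{}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\U{\mathcal U}

\title{The problem of Horn and Tarski on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Th\"ummel's theorem that a $\sigma$-finite cc ordering need not be $\sigma$-bounded cc. The example consists of discrete sets of reals, ordered by reverse inclusion. The proof needs only a well-ordering of the reals and Ramsey's theorem for pairs.
\end{abstract}

Two elements of an ordering are \emph{orthogonal} if they have no common lower bound, and an \emph{antichain} is a set of pairwise orthogonal elements. The following chain conditions come from the work of Horn and Tarski \cite{HT} on measures in Boolean algebras.

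\begin{definition}
We say that an ordering $\P$ is
\begin{itemize}
\item[(i)] \emph{$\sigma$-bounded cc} if it can be covered by sets $P_n$, $n<\omega$, such that every antichain contained in $P_n$ has at most $n+1$ elements;
\item[(ii)] \emph{$\sigma$-finite cc} if it can be covered by countably many sets, none of which contains an infinite antichain.
\end{itemize}
\end{definition}

Condition (i) implies (ii), and the converse was left open.

\medskip
\noindent{\bf Problem (Horn and Tarski, 1948).} {\it Does (ii) imply (i)?}
\medskip

A strictly positive measure on a Boolean algebra yields (i), and a strictly positive exhaustive submeasure yields (ii). Talagrand's example \cite{Tal} separates these two hypotheses but, as noted in \cite{Th}, it satisfies (i). The problem was settled by Th\"ummel \cite{Th}, whose result we prove again here.

\begin{theorem}[Th\"ummel]
Some $\sigma$-finite cc ordering fails to be $\sigma$-bounded cc.
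\end{theorem}

Th\"ummel used the ordering $\T(X)$ of finite unions of convergent sequences in a space $X$. It was introduced for $X=\R$ by Todorcevic \cite{To91} and is studied for general spaces by Balcar, Paz\'ak and Th\"ummel \cite{BPT}. In \cite{Th} the space is a tree of height $\omega_1$, with the interval topology of a linear extension of the tree order. Todorcevic \cite{To14} later found a Borel counterexample; we do not reprove this refinement. The simple examples of Xiao \cite{X} separate the versions of (i) and (ii) in which the pieces must be Borel, but they are $\sigma$-centered and so do not give the theorem.

Our example is, up to notation, a suborder of $\T(\R)$. We keep only those sequences whose limit precedes all their terms in a fixed well-ordering. Playing a well-ordering against the structure of the line is an old device of Sierpi\'nski \cite{S}, familiar from the construction of left-separated spaces. The plan of both claims below is Th\"ummel's: a diagonalization against antichains of largest size, and an application of Ramsey's theorem that ends in well-foundedness and uniqueness of limits.

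The simplification comes from the countable base of $\R$. In Claim~1 it replaces the recursive stabilization along the tree by the remark that countably many bounded monotone integer-valued functions have only countably many jumps. In Claim~2 it lets all members of a piece share the same isolating intervals. This removes the finite remainders of \cite{Th}, the colors attached to them, and the analysis of nested intervals in the tree.\footnote{The detailed comparison is with \cite{Th}. We know \cite{To14} and \cite{BPT} only from abstracts and secondary accounts, and do not exclude that the general criteria of \cite{BPT} apply to a variant of our example. No result of these papers is used below.}

\medskip

Fix a well-ordering $\prec$ of $\R$ whose type is the cardinal $2^{\aleph_0}$. Each real $x$ has fewer than $2^{\aleph_0}$ predecessors, so every nonempty open interval contains a point $y\succ x$. Let $x^+$ be the immediate $\prec$-successor of $x$. All topological notions refer to the usual topology of $\R$. A \emph{rational interval} is a nonempty open interval with rational endpoints, and $F^d$ is the set of accumulation points of $F\subseteq\R$.

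\begin{definition}
An infinite set $S\subseteq\R$ is a \emph{good sequence with limit $x$} if every neighborhood of $x$ contains all but finitely many points of $S$, and
\[
x\prec y\quad\text{for all } y\in S.
\]
Let $\P$ consist of all finite unions $F$ of good sequences such that $F\cap F^d=\emptyset$. Put $F\leq G$ if $F\supseteq G$.
\end{definition}

A good sequence has its limit as its only accumulation point, and therefore belongs to $\P$. Two elements $F,G\in\P$ have a common lower bound exactly when $F\cup G$ contains none of its accumulation points. Since $(F\cup G)^d=F^d\cup G^d$, this gives
\begin{equation}\label{orth}
F\text{ and }G\text{ are orthogonal}\iff F^d\cap G\neq\emptyset\ \text{ or }\ G^d\cap F\neq\emptyset.
\end{equation}
The theorem follows from the next two claims.

\begin{claim}
The ordering $\P$ is not $\sigma$-bounded cc.
\end{claim}

\begin{proof}
Suppose that sets $P_n$ cover $\P$ as in (i). For $n<\omega$, a rational interval $U$ and a real $x$, let $f_{n,U}(x)\leq n+1$ be the largest size of an antichain contained in
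\[
P_{n,U}(x)=\{F\in P_n : y\succeq x\text{ for some }y\in F^d\cap U\}.
\]
The function $f_{n,U}$ is non-increasing along $\prec$, so $f_{n,U}(x)>f_{n,U}(x^+)$ holds for at most $n+1$ reals $x$. There are only countably many pairs $(n,U)$, so we can fix a real $x$ with
\begin{equation}\label{nojump}
f_{n,U}(x)=f_{n,U}(x^+)\quad\text{for all $n$ and $U$.}
\end{equation}

For each $n$ take a rational interval $U_n\ni x$ of length less than $2^{-n}$, and an antichain $A_n\subseteq P_{n,U_n}(x^+)$ of the largest size (possibly empty). Choose a finite nonempty set $S_n\subseteq\{y\in U_n: y\succ x\}$ that contains an accumulation point of each member of $A_n$. Then $S=\bigcup_{n<\omega}S_n$ is a good sequence with limit $x$.

Thus $S\in P_n$ for some $n$, and so $S\in P_{n,U_n}(x)$. By \eqref{orth}, $S$ is orthogonal to every member of $A_n$. Hence $A_n\cup\{S\}$ is an antichain in $P_{n,U_n}(x)$ of size $f_{n,U_n}(x^+)+1$, contrary to \eqref{nojump}.
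\end{proof}

\begin{claim}
The ordering $\P$ is $\sigma$-finite cc.
\end{claim}

\begin{proof}
For each finite family $\U$ of rational intervals let
\[
P_\U=\Bigl\{F\in\P : F^d\subseteq\bigcup\U\text{ and $F\cap U$ is a good sequence for all }U\in\U\Bigr\}.
\]
These countably many sets cover $\P$. Indeed, write $F\in\P$ as a finite union of good sequences, so that $F^d$ is the set of their limits, and let $x\in F^d$. The sequences with a limit other than $x$ neither contain $x$ nor accumulate at $x$, so some rational interval $U_x\ni x$ misses them all. Then $F\cap U_x$ is a good sequence with limit $x$. Hence $F\in P_\U$ for $\U=\{U_x:x\in F^d\}$.

Suppose that $\{F_i\}_{i<\omega}$ is an infinite antichain in $P_\U$. Each point of $F_i^d$ lies in some $U\in\U$, and is then the limit of $F_i\cap U$. So by \eqref{orth}, for any $i<j$ there is a $U\in\U$ such that one of the two sequences $F_i\cap U$ and $F_j\cap U$ contains the limit of the other. By Ramsey's theorem we may pass to a subsequence on which neither $U$ nor the direction depends on the pair $i<j$. Let $x_i$ be the limit of $F_i\cap U$. There are two cases.

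\begin{case}
$x_i\in F_j\cap U$ whenever $i<j$.
\end{case}
Then $x_0\succ x_1\succ x_2\succ\cdots$, which is impossible in a well-ordering.

\begin{case}
$x_j\in F_i\cap U$ whenever $i<j$.
\end{case}
Then $x_0\prec x_1\prec x_2\prec\cdots$, so these points are distinct. The infinite set $\{x_j:j\geq2\}$ lies in both $F_0\cap U$ and $F_1\cap U$, so it converges to both $x_0$ and $x_1$. This is impossible as well.

\smallskip
\noindent Hence every antichain in $P_\U$ is finite.
\end{proof}

\end{document}
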